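\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}

\title{Optimal regularity of the invariant probability of a Markov chain with respect to a parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Truquet proved that the invariant probability of a smooth family of Markov kernels $P_u$ is smooth in $u$, in weighted total variation, under simultaneous geometric ergodicity. We remove this assumption and find the exact regularity under a polynomial drift condition $P_uV\le V-cV^{1-\gamma}+b$. Suppose that the kernel has $k\ge2$ derivatives, each costing a factor $V^q$. In the interior of the parameter interval, the invariant probability then has $\ell\le k$ continuous derivatives for the $V^\beta$-norm as soon as $\beta+\gamma+\ell(q+\gamma/2)<1$. When $\gamma>0$, this can fail even in the case of equality. Resolvent arguments give $\gamma$ in place of $\gamma/2$, and we show that this is the right exponent at the ends of the interval. Below order $k$ we also obtain the optimal modulus of smoothness, which contains a logarithm precisely when $k=2$.
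\end{abstract}

\section{Introduction}

Let $\{P_u:u\in[0,1]\}$ be a family of Markov kernels with invariant probabilities $\mu_u$. The smoothness of $u\mapsto\mu_u$ is the basic question of sensitivity analysis. It also governs the bias of kernel estimators in locally stationary Markov models. With the latter application in mind, \citet[Theorem 1]{Tr} proved that $u\mapsto\mu_u$ is of class $\mathcal C^k$ under two assumptions: the family is simultaneously geometrically ergodic in each of $k+1$ weighted norms, and each derivative of the kernel loses one step in this scale of norms. Earlier results, which also need geometric ergodicity, are due to \citet{HH}, \citet{HP} and \citet{FHL}.

In all the examples of \citet{Tr}, the weights are powers of one drift function $V$. If each derivative of the kernel costs a factor $V^q$, his theorem gives $\ell$ derivatives for the $V^\beta$-norm when $\beta+\ell q\le1$.

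Heavy-tailed queues and autoregressions that behave like random walks far from the origin are not geometrically ergodic. They typically satisfy the drift condition of \citet{JR},
\begin{equation}\label{drift}
P_uV\le V-cV^{1-\gamma}+b,
\end{equation}
with $0<\gamma<1$. Geometric ergodicity corresponds to $\gamma=0$. The closest result we know in this setting is Theorem 4.1 of \citet{RG}, which gives the first derivative of a stationary expectation under two nested drift conditions. Applied with powers of $V$, it requires $\beta+2\gamma+q<1$. The reason is that each inversion of $I-P_u$ costs a factor $V^\gamma$. For $\ell$ derivatives, the same count leads to $\beta+\gamma+\ell(q+\gamma)<1$.

We show that this count is not optimal. If the kernel has $k\ge2$ derivatives and $\ell\le k$, then $u\mapsto\mu_u$ is of class $\mathcal C^\ell$ on $(0,1)$ for the $V^\beta$-norm as soon as
\begin{equation}\label{main}
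\beta+\gamma+\ell\Bigl(q+\frac\gamma2\Bigr)<1 .
\end{equation}
For $\gamma>0$, condition \eqref{main} is also necessary for this conclusion to hold for all such families. Our smoothness assumption on the kernel is implied by the one Truquet uses for power weights. We need neither aperiodicity nor a minorization that is uniform in $u$.

For instance, take $q=\beta=0$ and $\gamma=1/p$, so that \eqref{drift} controls the moment of order $p$ of the return times. The order of smoothness is then $2(p-1)$ instead of $p-1$. In particular a first derivative exists for $p>3/2$, although \eqref{drift} guarantees summable mixing rates only from $p=2$ on. Differentiability without summable correlations was known for specific intermittent maps \citep{BT,Ko}.

The gain comes from the positivity of the kernels. To see this in a simple case, let a chain move from $n\ge1$ to $n+1$ with probability $(n/(n+1))^p(1-\psi(u))$, and to $1$ otherwise. Then $1/\mu_u(\{1\})=\sum_nn^{-p}(1-\psi(u))^{n-1}$ has a singularity of order $\psi^{p-1}$ at a zero of $\psi$. A smooth function $\psi\ge0$ can vanish to first order at an end of the interval, but it vanishes at least to second order inside. In general, positivity bounds a Fisher information of the kernel. Consequently, a drift condition with contraction rate $\theta$ survives complex perturbations of $u$ of size $\sqrt\theta$, and Cauchy's inequalities apply.

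Several ingredients have antecedents. Bounding $(p')^2/p$ by higher derivatives of $p\ge0$ goes back to \citet{Gl}, and \citet{Bo} gives integrated versions for the Fisher information of a density. \citet{DKPP} bound first-order sensitivities by a Fisher information and an asymptotic variance. \citet{LSZ} study a related square-root phenomenon for perturbed Gibbs samplers under spatial mixing assumptions. Deducing smoothness from approximation by holomorphic functions is a classical idea of Bernstein.

Section 2 contains a criterion for general drift functions. In Section 3 we apply it to \eqref{drift}, and in Section 4 we prove that the result is optimal. Section 5 treats an autoregressive model. The Appendix extends Theorem 1 of \citet{Tr}, for an arbitrary scale of weights, to chains that are not geometrically ergodic.

\section{Regularity of an invariant probability under drift conditions}

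The state space $(G,\mathcal G)$ is countably generated. For a positive measurable function $W$, let $\M_W$ be the Banach space of signed (or complex) measures $\xi$ with $\|\xi\|_W=\int W\,d|\xi|<\infty$. Thus $\|\cdot\|_1$ is the total variation norm. For a kernel $K$, we write $|K|$ for its total variation kernel. We set $\Delta_h\mu_u=\mu_{u+h}-\mu_u$. Given an interval $J$ and a norm, the modulus of smoothness of order $r$ is
\[
\omega_r(h)=\sup\{\|\Delta_t^r\mu_u\|:\ 0<t\le h,\ [u,u+rt]\subset J\}.
\]
The letter $C$ denotes constants that may change from line to line.

In this section, $u$ ranges over a compact interval $I$, and each $P_u$ has a unique invariant probability $\mu_u$. For some $k\ge1$ and every $x$, the map $u\mapsto P_u(x,\cdot)$ is $\mathcal C^k$ into $\M_1$, with derivatives $P_u^{(\ell)}(x,\cdot)$.

\begin{description}
\item[A1] There are a probability $\nu$, a measurable $\varphi:G\to[0,1]$, and finite measurable functions $U_0,U_1,F_0,F_1$ with $\inf F_i>0$ and $\nu U_1<\infty$, such that $K_u(x,\cdot)=P_u(x,\cdot)-\varphi(x)\nu$ satisfies
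\[
|K_u|U_i\le U_i-F_i,\qquad i=0,1,\quad u\in I.
\]
Moreover, there is $\vartheta>0$ such that for each $x$, either $K_u(x,\cdot)\ge0$ for all $u$, or $F_i(x)\ge\vartheta U_i(x)$ for $i=0,1$.

\item[A2] There are measurable sets $\emptyset=E_{-1}\subset E_0\subset E_1\subset\cdots$ with union $G$, on each of which $U_0$ and $U_1$ are bounded, and numbers $\theta_j\in(0,1/2]$, $L_j\ge1$, $\epsilon_j>0$ with $\sum_j\epsilon_j<\infty$, with the following properties. For $x\in E_j$, $u\in I$, $i=0,1$ and $1\le\ell\le k$,
\[
F_i(x)\ge\theta_jU_i(x),\qquad \int_{E_j}U_i(y)\,|P_u^{(\ell)}|(x,dy)\le L_j^\ell\,U_i(x).
\]
On $S_j=E_j\setminus E_{j-1}$, we have $U_0\le\epsilon_jU_1$.
\end{description}

We put $\lambda_2(t)=\log(e/t)$, and $\lambda_k(t)=1$ for $k\ge3$.

\begin{theo}\label{general}
Assume {\bf A1--A2}, and choose $J$ and $\Lambda_j$ in one of the following two ways:
\begin{itemize}
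\item[(a)] $J=I$ and $\Lambda_j=L_j/\theta_j$;
\item[(b)] $k\ge2$, $J$ is a compact interval in the interior of $I$, and $\Lambda_j=L_j\sqrt{\lambda_k(\theta_j)/\theta_j}$.
\end{itemize}
Then the following statements hold.
\begin{enumerate}
\item If $0\le\ell\le k$ and $\sum_j\epsilon_j\Lambda_j^\ell<\infty$, then $u\mapsto\mu_u$ is $\mathcal C^\ell$ from $J$ to $\M_{F_0}$.
\item For the norm $\|\cdot\|_{F_0}$, all $h>0$ and all $n\ge0$,
\[
\omega_k(h)\le C\Bigl(\sum_{j>n}\epsilon_j+h^k\sum_{j\le n}\epsilon_j\Lambda_j^k\Bigr).
\]
\end{enumerate}
\end{theo}

\paragraph{Notes}
\begin{enumerate}
\item On $E_j$, the contraction rate is $\theta_j$ and a derivative of the kernel has size $L_j$. The proof writes the unnormalized invariant measure as a sum of terms of size $\epsilon_j$, which vary with $u$ on the scale $1/\Lambda_j$.
\item When it is nonnegative, $K_u$ is the residual kernel of \citet{Nu}. The series used in Step 1 below is classical; see also \citet{HL}. We allow signed rows so that a minorization is needed for only one value of $u$ at a time.
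\end{enumerate}

The gain in case (b) rests on the following lemma.

\begin{lem}\label{positive}
Let $k\ge2$ and $0<d\le1$. Let $\xi_v$, $|v|\le d$, be nonnegative measures with a common finite mass. Assume that $v\mapsto\xi_v$ is $\mathcal C^k$ into $\M_1$, with $\|\xi_v^{(\ell)}\|_1\le1$ for $1\le\ell\le k$. Then, for complex $z$ with $0<|z|\le d$,
\[
\|\xi_0+z\xi_0'\|_1\le\|\xi_0\|_1+C_d|z|^2\lambda_k(|z|),
\]
where $C_d$ depends only on $d$.
\end{lem}

\paragraph{Proof of Lemma \ref{positive}}
Let $h_n=2^{-n}d$, and choose $N\ge0$ with $h_{N+1}<|z|\le h_N$. We take densities with respect to a common dominating measure. Let $p,p',p''$ be those of $\xi_0,\xi_0',\xi_0''$. Let $r_n$ be the sum of the absolute values of the densities of the two remainders $\xi_{\pm h_n}-\xi_0\mp h_n\xi_0'-h_n^2\xi_0''/2$. By Taylor's formula, $\int r_n\le2h_n^2$, and $\int r_n\le h_n^3/3$ if $k\ge3$.

Since $\xi_{\pm h_n}\ge0$, we have $h_n|p'|\le p+h_n^2|p''|/2+r_n$. Hence
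\begin{equation}\label{An}
\frac{|p'|}{h_n}\le|p''|+\frac{2r_n}{h_n^2}\qquad\text{on } A_n=\{h_n|p'|>2p\}.
\end{equation}
The sets $A_n$ decrease with $n$. The function $\Phi=|p+zp'|-p-p'\operatorname{Re}z$ satisfies $\Phi\le2|zp'|$, and $\Phi\le|zp'|^2/(2p)$ where $p>0$. Therefore:
\begin{itemize}
\item outside $A_0$, $\Phi\le|z|^2|p'|/d$;
\item on $A_n\setminus A_{n+1}$ with $n<N$, we have $|p'|\le4p/h_n$, so $\Phi\le2|z|^2|p'|/h_n$;
\item on $A_N$, we have $\Phi\le2|zp'|\le4|z|^2|p'|/h_N$.
\end{itemize}
These sets are disjoint and $\int p'=0$. So \eqref{An} gives
\[
\|\xi_0+z\xi_0'\|_1-\|\xi_0\|_1=\int\Phi\le|z|^2\Bigl(\frac1d+4+8\sum_{n\le N}h_n^{-2}\int r_n\Bigr).
\]
The last sum is at most $2/3$ if $k\ge3$. If $k=2$, it is at most $2(N+1)\le2+2\log_2(1/|z|)$. $\square$

\paragraph{Proof of Theorem \ref{general}}
\begin{enumerate}
\item \emph{Decomposition of the invariant measure.}
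By {\bf A1}, $\sum_n|K_u|^nF_0\le U_0$. By {\bf A2}, $\nu U_0<\infty$. So $\rho_u=\sum_{n\ge0}\nu K_u^n$ converges absolutely in $\M_{F_0}\subset\M_1$, and
\[
\rho_uP_u=\rho_u-\nu+\rho_u(\varphi)\nu .
\]
Comparing masses, we get $\rho_u(\varphi)=1$, so $\rho_u$ is invariant. The positive and negative parts of a finite invariant measure are invariant. Hence $\rho_u=\mu_u/\mu_u(\varphi)$, and
\[
\mu_u=\rho_u/\rho_u(G),\qquad\rho_u(G)\ge1 .
\]
Let $\nu_j$ and $K_{j,u}$ be the restrictions of $\nu$ and $K_u$ to $E_j$. Set $\rho_{j,u}=\sum_n\nu_jK_{j,u}^n$ and $D_j(u)=\rho_{j,u}-\rho_{j-1,u}$, with $\rho_{-1,u}=0$. By dominated convergence, $\rho_u=\sum_{j\ge0}D_j(u)$. Splitting each path at its first visit to $S_j$, we find
\begin{equation}\label{exit}
D_j(u)=\sum_{n,m\ge0}\nu_j\,(\one_{E_{j-1}}K_{j,u})^n\,\one_{S_j}\,K_{j,u}^m,
\end{equation}
where indicators act by multiplication.

Consider the measures on $E_j$ with the norm $\|\cdot\|_{U_0}$, which is equivalent there to $\|\cdot\|_1$ and to $\|\cdot\|_{F_0}$. The operator $\xi\mapsto\xi K_{j,u}$ has norm at most $1-\theta_j$. For fixed $\xi$ it is $\mathcal C^k$ in $u$, by dominated convergence, and its derivative of order $\ell$ has norm at most $L_j^\ell$. A term of \eqref{exit} with $n+m=N$ thus has an $\ell$-th derivative of norm at most $(NL_j)^\ell(1-\theta_j)^{N-\ell}\nu U_0$. So $D_j$ is $\mathcal C^k$, and \eqref{exit} can be differentiated term by term.

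\item \emph{The drift conditions persist for complex parameters.}
Fix $j$ and $u\in J$, and let
\[
\widetilde K(z)=\sum_{\ell=0}^k\frac{z^\ell}{\ell!}K_{j,u}^{(\ell)},\qquad z\in\mathbb C .
\]
We claim that there is $\kappa\in(0,1/4]$, independent of $j$ and $u$, such that on $E_j$
\begin{equation}\label{complex}
|\widetilde K(z)|U_i\le U_i-F_i/2,\qquad i=0,1,\quad |z|\le\kappa/\Lambda_j .
\end{equation}
We drop the index $i$ and put $t=L_j|z|\le\kappa$. The triangle inequality gives $|\widetilde K(z)|U\le U-F+2tU$. In case (a), $t\le\theta_j/4$, and \eqref{complex} follows. It also follows at the points where $F\ge\vartheta U$, provided $\kappa\le\vartheta/4$.

It remains to consider, in case (b), a point $x\in E_j$ at which all the $K_v(x,\cdot)$ are nonnegative. Let $d=\min(1,\operatorname{dist}(J,\partial I))$ and take $\kappa\le d$. Add a point $\dagger$ to $E_j$, and define for $|v|\le d$
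\[
2U(x)\,\xi_v(dy)=U(y)K_{j,u+v/L_j}(x,dy)+\bigl(U-F-K_{j,u+v/L_j}U\bigr)(x)\,\delta_\dagger(dy).
\]
By {\bf A1}, these measures are nonnegative, with common mass $(U-F)(x)/(2U(x))$. By {\bf A2}, their derivatives have norm at most $1$. Lemma \ref{positive}, applied at the point $L_jz$, yields
\[
|K_{j,u}+zK'_{j,u}|U(x)\le U(x)-F(x)+2C_d\,t^2\lambda_k(t)\,U(x).
\]
The terms of order $\ell\ge2$ in $\widetilde K(z)$ add at most $t^2U(x)$. The function $t^2\lambda_k(t)$ increases on $(0,1]$, and $t\le\kappa\sqrt{\theta_j/\lambda_k(\theta_j)}$. This gives $t^2\lambda_k(t)\le\kappa^2\log(e/\kappa)\,\theta_j$. Since $\theta_jU\le F$, we obtain \eqref{complex} for $\kappa$ small enough.

\item \emph{Cauchy's inequalities.}
Let $\widetilde D(z)$ be the right-hand side of \eqref{exit} with $\widetilde K(z)$ in place of $K_{j,u}$. By \eqref{complex}, $\widetilde K(z)$ has norm at most $1-\theta_j/2$ on the disc $|z|\le\kappa/\Lambda_j$. So the series converges uniformly on this disc, and $\widetilde D$ is holomorphic inside it. By Leibniz's rule, $\widetilde D^{(\ell)}(0)=D_j^{(\ell)}(u)$ for $\ell\le k$.

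Put $H=|\widetilde K(z)|$. From \eqref{complex} we have $HU_0\le U_0-F_0/2$ and $\one_{S_j}U_1+\one_{E_{j-1}}HU_1\le U_1$ on $E_j$. Iterating these two inequalities gives
\[
\sum_{m\ge0}H^mF_0\le2U_0,\qquad\sum_{n\ge0}(\one_{E_{j-1}}H)^n(\one_{S_j}U_1)\le U_1 .
\]
As $U_0\le\epsilon_jU_1$ on $S_j$, it follows that $\|\widetilde D(z)\|_{F_0}\le2\epsilon_j\,\nu U_1$. Cauchy's inequalities now give
\begin{equation}\label{block}
\sup_{u\in J}\|D_j^{(\ell)}(u)\|_{F_0}\le C\epsilon_j\Lambda_j^\ell,\qquad0\le\ell\le k,
\end{equation}
with $C$ independent of $j$.

\item \emph{Conclusion.}
Note that $\Lambda_j\ge1$. If $\sum_j\epsilon_j\Lambda_j^\ell<\infty$, then by \eqref{block} the series $\sum_jD_j$ and its derivatives up to order $\ell$ converge uniformly on $J$. Dividing by $\rho_u(G)\ge1$ proves the first statement.

For the second one, let $B_n=\sum_{j\le n}\epsilon_j\Lambda_j^k$. By \eqref{block} and H\"older's inequality, $\|\rho_{n,u}^{(\ell)}\|_{F_0}\le CB_n^{\ell/k}$ for $0\le\ell\le k$. For $n$ at least some $n_0$, we have $\rho_{n,u}(G)\ge1/2$ on $J$. Then $\mu_{n,u}=\rho_{n,u}/\rho_{n,u}(G)$ satisfies
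\[
\|\mu_u-\mu_{n,u}\|_{F_0}\le C\sum_{j>n}\epsilon_j,\qquad\|\mu_{n,u}^{(k)}\|_{F_0}\le CB_n .
\]
The second bound holds because each term of the $k$-th derivative of the quotient contains derivatives of total order $k$. Taking $k$-th differences gives the result for $n\ge n_0$. For $n<n_0$, it follows from the boundedness of $\|\mu_u\|_{F_0}$. $\square$
\end{enumerate}

\section{Polynomial drift conditions}

We now take $u\in[0,1]$, a measurable function $V:G\to[1,\infty)$, an integer $k\ge1$, and numbers $\gamma\in[0,1)$ and $q\in[0,1/k)$.

\begin{description}
\item[B1] There are $b,c>0$ such that \eqref{drift} holds for all $u$. For each $u$ and each $r\ge1$, there are $m\ge1$, $\eta>0$ and a probability $\nu$, which may depend on $u$ and $r$, such that $\sum_{i=1}^mP_u^i(x,\cdot)\ge\eta\nu$ whenever $V(x)\le r$.

\item[B2] For each $x$, the map $u\mapsto P_u(x,\cdot)$ is $\mathcal C^k$ into $\M_1$. There is $M\ge1$ such that for all $u$ and $x$,
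\[
\|P_u^{(\ell)}(x,\cdot)\|_{V^a}\le MV(x)^{a+\ell q},\qquad1\le\ell\le k,\quad0\le a\le1-\ell q .
\]
\end{description}

Let $\beta\ge0$ satisfy $0<\beta+\gamma<1$. We define
\[
\delta=q+\frac{\gamma}{\min(k,2)},\qquad s_*=\frac{1-\beta-\gamma}{\delta},\qquad s_0=\frac{1-\beta-\gamma}{q+\gamma},
\]
with $s_*=s_0=\infty$ if $q=\gamma=0$. When $s_*<\infty$ and $0<h\le1/2$, we set
\[
\Omega(h)=h^{s_*}\quad\text{if }k\ne2,\qquad\Omega(h)=\bigl(h\sqrt{\log(1/h)}\bigr)^{s_*}\quad\text{if }k=2 .
\]

\begin{theo}\label{poly}
Under {\bf B1--B2}, each $P_u$ has a unique invariant probability $\mu_u$. For the norm $\|\cdot\|_{V^\beta}$, the following statements hold.
\begin{enumerate}
\item The map $u\mapsto\mu_u$ is $\mathcal C^\ell$ on $(0,1)$ for every integer $0\le\ell\le k$ with $\ell<s_*$. If $s_*<k$, then $\omega_k(h)=O(\Omega(h))$ on every compact interval $J\subset(0,1)$.
\item The map is $\mathcal C^\ell$ on $[0,1]$ for every integer $0\le\ell\le k$ with $\ell<s_0$. If $s_0<k$, then $\omega_k(h)=O(h^{s_0})$ on $[0,1]$.
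\item For $1\le\ell\le k$, $\ell<s_*$ and $0<u<1$, the derivative $\mu_u^{(\ell)}$ is the only finite measure $\xi$ of zero mass such that
\[
\xi-\xi P_u=\sum_{i=1}^\ell\binom\ell i\mu_u^{(\ell-i)}P_u^{(i)} .
\]
\end{enumerate}
\end{theo}

\paragraph{Notes}
\begin{enumerate}
\item Suppose that $k\ne2$ and that $s_*<k$ is not an integer. By Marchaud's inequality \citep[Chapter 2]{DL}, the bound in point 1 means that the derivative of order $\lfloor s_*\rfloor$ is locally H\"older continuous, with exponent $s_*-\lfloor s_*\rfloor$.
\item The proof shows that {\bf B2} passes to the powers of $P_u$ whenever $P_uV\le CV$. Under this bound, points 1 and 2 therefore remain true if {\bf B1} holds for a fixed power of $P_u$.
\item With the previous note, conditions SC1--SC3 of \citet{Tr} imply our assumptions with $\gamma=0$; in his notation, take $V=\phi^{d_1+kq}$. We then recover his range $\beta+\ell q\le1$, apart from the case of equality. That case uses the stronger continuity assumed in his paper, and is included in Proposition \ref{scale}.
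\end{enumerate}

\paragraph{Proof of Theorem \ref{poly}}
\begin{enumerate}
\item \emph{A product rule.}
By \eqref{drift} and Jensen's inequality, the bound in {\bf B2} also holds for $\ell=0$, with another constant. Dominated convergence then shows that, for $i\le k$ and fixed $\xi\in\M_{V^{iq}}$, the map $u\mapsto\xi P_u$ is $\mathcal C^i$ into $\M_1$, with $\|\xi P_u^{(i)}\|_1\le C\|\xi\|_{V^{iq}}$. We deduce the following rule, for $\ell\le k$.
\begin{quote}
(P) If $u\mapsto\xi_u$ is $\mathcal C^r$ into $\M_{V^{(\ell-r)q}}$ for each $0\le r\le\ell$, then $u\mapsto\xi_uP_u$ is $\mathcal C^\ell$ into $\M_1$, and Leibniz's formula holds.
\end{quote}
Interpolating between $\|\cdot\|_1$ and $\|\cdot\|_{V^{1-rq}}$, we see that {\bf B2} makes $u\mapsto P_u(x,\cdot)$ of class $\mathcal C^r$ into $\M_{V^a}$ for $a<1-rq$. Since $kq<1$, this includes $a=(k-r)q$. By (P) and induction, every power $P_u^n$ satisfies {\bf B2}, with a constant depending on $n$.

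\item \emph{Reduction to a one-step minorization.}
Fix $u_0\in[0,1]$. Let $Z=\{V\le r\}$, with $r$ so large that $Z\neq\emptyset$ and $cr^{1-\gamma}\ge8b$. Take $m,\eta,\nu$ from {\bf B1} for $u_0$ and $r$; we may assume $m\ge2$. The Markov kernels
\[
Q_u=\Bigl(1-\frac1m\Bigr)P_u+\frac1{m^2}\sum_{i=1}^mP_u^i
\]
satisfy {\bf B2}. Write $Q_u=\pi(P_u)$. The polynomial $(1-\pi(z))/(1-z)$ has no zero in the closed unit disc. Hence $Q_u$ and $P_u$ have the same finite invariant measures. Since $P_u^iV\le V+ib$,
\[
Q_uV\le V-\frac c2V^{1-\gamma}+2b\le V-\frac c4V^{1-\gamma}+2b\one_Z .
\]
Put $\varphi=\eta m^{-2}\one_Z$ and $K_u(x,\cdot)=Q_u(x,\cdot)-\varphi(x)\nu$. Then $K_{u_0}\ge0$, which implies $\varphi\le1$ and $\nu V<\infty$.

\item \emph{Verification of {\bf A1} for $Q_u$.}
As in \citet{JR}, concavity gives $Q_uV^a\le V^a-(ac/4)V^{a-\gamma}+2b\one_Z$ for $0<a\le1$. Set
\[
a_0=\beta+\gamma,\quad a_1=1,\qquad U_i=V^{a_i}+\frac{(2b+1)m^2}{\eta},\qquad F_i=\frac{a_ic}4V^{a_i-\gamma}.
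\]
Then $K_uU_i\le U_i-F_i-\one_Z$ for all $u$.

At $u_0$, this gives $\sum_nK_{u_0}^n1<\infty$. As in Step 1 of the previous proof, $\sum_n\nu K_{u_0}^n$ is a finite invariant measure. Any invariant probability $\mu$ satisfies $\mu=\mu(\varphi)\sum_{n<N}\nu K_{u_0}^n+\mu K_{u_0}^N$, and the last term tends to $0$. So $\mu_{u_0}$ exists and is unique. Since $u_0$ was arbitrary, the same holds for every $u$.

For $x\notin Z$, the measure $K_u(x,\cdot)$ is nonnegative. For $x\in Z$, its negative part $K_u^-(x,\cdot)$ is dominated by $\nu$. By {\bf B2}, this negative part has mass at most $C|u-u_0|$, uniformly on $Z$. As $\nu U_1<\infty$, there is a compact interval $I$, which is a neighbourhood of $u_0$ in $[0,1]$, such that $2K_u^-U_1\le\one_Z$ for $u\in I$. Since $U_0\le U_1$, we get $|K_u|U_i\le U_i-F_i$ for $u\in I$. Finally, $F_i/U_i$ is bounded below on $Z$. This proves {\bf A1}.

\item \emph{Verification of {\bf A2} for $Q_u$.}
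Let $E_j=\{V\le2^j\}$. For $a\in[0,1]$, put $a'=\min(a,1-\ell q)$, so that $a'\le a\le a'+\ell q$. For $x\in E_j$,
\[
\int_{E_j}V^a(y)\,|Q_u^{(\ell)}|(x,dy)\le C2^{j(a-a')}V(x)^{a'+\ell q}\le C2^{j\ell q}V(x)^a .
\]
So {\bf A2} holds with $\theta_j$, $L_j$ and $\epsilon_j$ equal to constant multiples of $2^{-j\gamma}$, $2^{jq}$ and $2^{-j(1-a_0)}$ respectively.

\item \emph{Conclusion.}
The weight $F_0$ is a multiple of $V^\beta$. By compactness, it suffices to prove points 1 and 2 near $u_0$.

Let $u_0\in(0,1)$. We apply Theorem \ref{general}, in case (a) if $k=1$ and in case (b) otherwise. We have $\Lambda_j\le C\overline\Lambda_j$, where $\overline\Lambda_j=2^{j\delta}$ if $k\ne2$ and $\overline\Lambda_j=2^{j\delta}\sqrt{j+1}$ if $k=2$. The series $\sum_j\epsilon_j\Lambda_j^\ell$ converges when $\ell<s_*$. If $s_*<k$, then
\[
\omega_k(h)\le C2^{-n\delta s_*}\bigl(1+(h\overline\Lambda_n)^k\bigr)\qquad\text{for all } n\ge0 .
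\]
Taking the largest $n$ with $h\overline\Lambda_n\le1$ gives $\omega_k(h)\le C\Omega(h)$. This proves point 1. Point 2 follows in the same way from case (a), with $\overline\Lambda_j=2^{j(q+\gamma)}$.

For point 3, note that $\delta\ge q$. So point 1, with $\beta+(\ell-r)q$ in place of $\beta$, shows that $\xi_u=\mu_u$ satisfies the hypothesis of (P). We may therefore differentiate $\mu_u=\mu_uP_u$ by Leibniz's formula. The solution is unique because a finite invariant measure of zero mass vanishes. $\square$
\end{enumerate}

\section{Optimality}

\begin{theo}\label{optimal}
Let $k,q,\gamma,\beta$ be as in Section 3, with $q+\gamma>0$. All norms below are $\|\cdot\|_{V^\beta}$.
\begin{enumerate}
\item If $\gamma>0$, there is a family on a countable state space, satisfying {\bf B1--B2}, such that on $J=[1/4,7/8]$
\[
\limsup_{h\to0}\ \omega_r(h)/\Omega(h)>0\qquad\text{for every }r\ge1 .
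\]
\item For any $\gamma\ge0$, there is a family on a countable state space, satisfying {\bf B1--B2}, such that
\[
\limsup_{h\downarrow0}\ h^{-s}\|\Delta_h^r\mu_0\|=\infty\qquad\text{for every }r\ge1\text{ and }s>s_0 .
\]
\end{enumerate}
\end{theo}

A $\mathcal C^\ell$ map satisfies $\omega_{\ell+1}(h)=o(h^\ell)$ on compact intervals. Theorems \ref{poly} and \ref{optimal} thus give an exact criterion.

\begin{cor}
Let $\gamma>0$ and $1\le\ell\le k$. The map $u\mapsto\mu_u$ is $\mathcal C^\ell$ from $(0,1)$ to $\M_{V^\beta}$ for every family satisfying {\bf B1--B2} if and only if
\[
\beta+\gamma+\ell\Bigl(q+\frac\gamma{\min(k,2)}\Bigr)<1 .
\]
\end{cor}

\paragraph{Notes}
\begin{enumerate}
\item For $k=1$, this is the condition obtained from \citet{RG}. A second derivative of the kernel is thus needed for the gain. With exactly two derivatives, the logarithm in $\Omega$ cannot be removed.
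\item For $\gamma=0$, point 2 shows that the loss of $V^q$ per derivative in Truquet's theorem cannot be reduced.
\item We leave two borderline questions open: the exact order of $\omega_k$ when $s_*=k$, and, for $k\ge2$, the exact behaviour at the ends of the interval at the critical order $s_0$.
\end{enumerate}

\paragraph{Proof of Theorem \ref{optimal}}
\begin{enumerate}
\item \emph{The chain.}
The states are $o$, the points $z_j$ for $j\ge1$, and the branches $\{(j,y):y\in\mathbb Z\}$ for $j\ge1$. Let $R_j=2^{j^2+2}$ and $\theta_j=R_j^{-\gamma}/4$. We set $V(o)=1$ and $V(z_j)=V(j,y)=R_j$. The transitions are as follows.
\begin{itemize}
\item From $o$, the chain goes to $o$ or to $z_1$, with probability $1/2$ each.
\item From $z_j$, it stays put with probability $1-\kappa_j$. It goes to $(j,0)$ with probability $\kappa_jg_j(u)$, and to $z_{j+1}$ with probability $\kappa_j(1-g_j(u)-e_j)R_j/R_{j+1}$. Otherwise it goes to $o$.
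\item From $(j,y)$, it goes to $o$ with probability $\theta_j$, and to $(j,y+\zeta)$ otherwise. The law of $\zeta$ depends on $j$ and on $v=R_j^q(u-u_j)$.
\end{itemize}
For point 1, fix a smooth function $g$ with values in $[0,1/4]$, supported in $(-1,1)$ and equal to $1/4$ on $[-1/2,1/2]$. We take
\[
\kappa_j=2^{-jk},\qquad e_j=2^{-j-1},\qquad u_j=\tfrac12+2^{-j-1},\qquad g_j(u)=g\bigl(2^{j+3}(u-u_j)\bigr).
\]
The $g_j$ have disjoint supports. For point 2, we take $\kappa_j=1$, $e_j=g_j=1/4$ and $u_j=0$.

In both cases $e_jR_j\ge2$, and $\kappa_je_j\ge c'R_j^{-\gamma}$ for some $c'>0$. For point 1, this is where $\gamma>0$ is used. Hence
\[
P_uV(z_j)\le R_j-\kappa_j(e_jR_j-1)\le R_j-\frac{c'}2R_j^{1-\gamma},\qquad P_uV(j,y)\le R_j-\frac18R_j^{1-\gamma}.
\]
Also, $P_u(x,\{o\})$ is bounded below on each sublevel set of $V$. So {\bf B1} holds.

For $\ell\le k$, the functions $\kappa_jg_j^{(\ell)}$ are bounded uniformly in $j$. For $a\le1$, we have $R_{j+1}^{a-1}R_j\le R_j^a$. This gives {\bf B2} at $z_j$. Since $V$ is constant on each branch, {\bf B2} holds everywhere as soon as the first $k$ derivatives in $v$ of the law of $\zeta$ are bounded in $\M_1$, uniformly in $j$.

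\item \emph{The invariant probability.}
An excursion from $o$ enters branch $j$ with probability
\[
w_j(u)=\frac{R_1}{2R_j}\,g_j(u)\prod_{i<j}(1-g_i(u)-e_i).
\]
The mean length of an excursion is $1/\mu_u(\{o\})$. It is at most $1+\sum_j(R_1/R_j)(\kappa_j^{-1}+\theta_j^{-1})<\infty$, and it depends on $u$ only through the $g_i(u)$.

Let $\phi$ be a complex function on $\mathbb Z$ with $|\phi|\le1$. Let $f_j$ be equal to $R_j^\beta\phi(y)$ at $(j,y)$, and to $0$ off branch $j$, so that $|f_j|\le V^\beta$. Let $(Y_n)$ be the random walk with steps distributed as $\zeta$, started at $0$. Kac's formula gives
\begin{equation}\label{kac}
\mu_u(f_j)=\mu_u(\{o\})\,w_j(u)\,R_j^\beta\,\Gamma(v),\qquad\Gamma(v)=\sum_{n\ge0}(1-\theta_j)^n\,\E\phi(Y_n).
\end{equation}
From now on we write $\theta=\theta_j$. In both cases below, we will have $\Gamma(v)=1/(\alpha+\alpha'v)$ on an interval $[0,r\tau]$, with $\theta\le\alpha\le2\theta$ and $\theta/(4r)\le|\alpha'|\tau\le\theta/r$. It follows that
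\begin{equation}\label{lower}
|\Delta_\tau^r\Gamma(0)|=\frac{r!\,(|\alpha'|\tau)^r}{\prod_{n=0}^r|\alpha+n\alpha'\tau|}\ge\frac{c_r}\theta,
\end{equation}
where $c_r>0$ depends only on $r$. We fix a smooth, odd, nondecreasing function $\sigma$ with $\sigma(w)=w$ on $[0,1/2]$ and $\sigma=1$ on $[1,\infty)$.

\item \emph{Proof of point 1.}
Let $\zeta=\pm2^n$ with probability $a_n(1\pm\sigma(2^nv))$ for $n\in\mathcal N$, and $\zeta=0$ otherwise. Put $t=(\theta/\sum_{n\in\mathcal N}a_n4^n)^{1/2}$. The choices are as follows.
\[
\begin{array}{c|c|c|c}
 & \mathcal N & a_n & \text{order of }t\\ \hline
k=1 & \{\lfloor\log_2(1/\theta)\rfloor\} & 2^{-n} & \theta\\
k=2 & \{1,\dots,\lfloor\log_4(1/\theta)\rfloor\} & 4^{-n} & \sqrt{\theta/\log(1/\theta)}\\
k\ge3 & \{1\} & 1/4 & \sqrt\theta
\end{array}
\]
In each case $2\sum a_n\le1$, and $2^nt\le1$ for $n\in\mathcal N$. The $\ell$-th derivative of the law of $\zeta$ has norm $2\sum a_n2^{n\ell}|\sigma^{(\ell)}(2^nv)|$. This is bounded uniformly in $j$ and $v$ for $\ell\le k$. For $\ell=k=2$, the reason is that $\sigma''$ vanishes outside $1/2<|w|<1$, so at most one term is nonzero. Hence {\bf B2} holds.

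Take $\phi(y)=e^{\ii ty}$. For $0\le v\le t/2$, we have $\sigma(2^nv)=2^nv$. So $\E e^{\ii t\zeta}=1-A+\ii Bv$, where
\[
A=2\sum a_n\bigl(1-\cos(2^nt)\bigr)\in[0,\theta],\qquad Bt=2\sum a_n2^nt\sin(2^nt)\in[\theta,2\theta].
\]
Thus $\Gamma$ has the announced form, with $\alpha=\theta+(1-\theta)A$, $\alpha'=-\ii(1-\theta)B$ and $\tau=t/(2r)$.

Let $h_j=R_j^{-q}\tau$. For large $j$, we have $rh_j\le2^{-j-4}$. On $[u_j,u_j+rh_j]$, we then have $g_j=1/4$ and $g_i=0$ for $i\ne j$. So $\mu_u(\{o\})w_j(u)$ is constant on this interval, and it is at least $1/(CR_j)$. By \eqref{kac} and \eqref{lower},
\[
\|\Delta_{h_j}^r\mu_{u_j}\|\ge C^{-1}R_j^{-(1-\beta-\gamma)}=C^{-1}(R_j^{-\delta})^{s_*}.
\]
According to the table, $R_j^{-\delta}$ is of order $h_j$ if $k\ne2$, and of order $h_j\sqrt{\log(1/h_j)}$ if $k=2$. This proves point 1.

\item \emph{Proof of point 2.}
Here $v\ge0$. Let $\zeta=1$ with probability $\sigma(v)$, and $\zeta=0$ otherwise. Then {\bf B2} holds. With $\phi=\one_{\{0\}}$, we get $\Gamma(v)=1/(\theta+(1-\theta)v)$ for $v\le1/2$, and we take $\tau=\theta/r$.

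The product $\mu_u(\{o\})w_j(u)$ does not depend on $u$, and it is at least $2^{-j}/(CR_j)$. The step $h_j=R_j^{-q}\tau$ is of order $R_j^{-(q+\gamma)}$. So \eqref{kac} and \eqref{lower} give $\|\Delta_{h_j}^r\mu_0\|\ge C^{-1}2^{-j}h_j^{s_0}$. Since $\log(1/h_j)$ is of order $j^2$, point 2 follows. $\square$
\end{enumerate}

\section{An example: autoregressions close to a random walk}

Consider the real-valued model $X_t=m(u,X_{t-1})+\varepsilon_t$, where $m$ is measurable and the $\varepsilon_t$ are i.i.d. Let $k\ge2$, $q'\ge0$ and $0<\varrho\le1$.

\begin{description}
\item[E1] The function $m$ is bounded on compact sets. There is $c_0>0$ such that $|m(u,x)|\le|x|-c_0|x|^{1-\varrho}$ for large $|x|$, uniformly in $u$. Moreover, $m$ is $\mathcal C^k$ in $u$, with $|\partial_u^\ell m(u,x)|\le C(1+|x|)^{q'}$ for $1\le\ell\le k$.
\item[E2] The noise is centred and has a positive density $f$ of class $\mathcal C^k$. For some $d_0>\max(1,kq')$, we have $\int(1+|y|^{d_0})|f^{(\ell)}(y)|\,dy<\infty$ for $0\le\ell\le k$.
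\end{description}

\begin{prop}\label{ar}
Assume {\bf E1--E2}, and let $d_1\ge0$ and $\ell\le k$. If $d_0>d_1+\varrho+\ell(q'+\varrho/2)$, then $u\mapsto\mu_u$ is $\mathcal C^\ell$ from $(0,1)$ to $\M_{1+|x|^{d_1}}$.
\end{prop}

\paragraph{Note.} The formal case $\varrho=0$ corresponds to the contractive models of \citet[Proposition 4]{Tr}. For a model outside that class, take $m(u,x)=x-c(u)\operatorname{sign}(x)$ with $c$ smooth and positive, and Student noise with three degrees of freedom. Then $\varrho=1$, $q'=0$, and $d_0$ can be any number in $(1,3)$. Proposition \ref{ar} gives three derivatives in total variation. Paying $V^\gamma$ for each derivative would give only one.

\paragraph{Proof of Proposition \ref{ar}}
Take $V(x)=1+|x|^{d_0}$, $\gamma=\varrho/d_0$, $q=q'/d_0$ and $\beta=d_1/d_0$. Since the noise is centred, Taylor's formula gives
\[
\E|y+\varepsilon_1|^{d_0}\le|y|^{d_0}+C(1+|y|)^{(d_0-2)_+}.
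\]
For large $|x|$, we have $|m(u,x)|^{d_0}\le|x|^{d_0}-c_0|x|^{d_0-\varrho}$. As $(d_0-2)_+<d_0-\varrho$, the drift condition \eqref{drift} follows. The minorization in {\bf B1} holds in one step, because $f$ is positive and continuous.

Translations are continuous in $L^1$, so $u\mapsto f(\cdot-m(u,x))$ is $\mathcal C^k$ into $L^1$. Its $\ell$-th derivative is bounded by $C(1+|x|)^{\ell q'}\sum_{i\le\ell}|f^{(i)}(\cdot-m(u,x))|$. Integrating against $V^a$ gives {\bf B2}, and Theorem \ref{poly} applies. $\square$

\section{Appendix: arbitrary scales of weights}

For weights that are not powers of one function, geometric ergodicity can also be removed, by letting the resolvent lose regularity. The proof is an adaptation of that of \citet{Tr}, and the idea of nested weights is present in \citet{RG}. This argument does not use positivity and does not give the gain of Theorem \ref{general}(b).

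Let $1\le W_0\le V_0\le W_1\le\dots\le W_k\le V_k$ be finite measurable functions, and write $T_u\xi=\xi P_u$ for $u\in[0,1]$.

\begin{description}
\item[C1] For $0\le j\le k$, each $T_u$ is a bounded operator on $\M_{V_j}$, and $u\mapsto T_u$ is strongly continuous. For each $\xi\in\M_{V_j}$ of zero mass, the series $R_u\xi=\sum_{n\ge0}T_u^n\xi$ converges in $\M_{W_j}$, uniformly in $u$.
\item[C2] For $0\le j<j+\ell\le k$ and $\xi\in\M_{W_{j+\ell}}$, the map $u\mapsto T_u\xi$ is $\mathcal C^\ell$ into $\M_{V_j}$. Its $\ell$-th derivative is denoted by $T_u^{(\ell)}\xi$.
\end{description}

\begin{prop}\label{scale}
Under {\bf C1--C2}, each $P_u$ has a unique invariant probability $\mu_u$. For $0\le\ell\le k$, the map $u\mapsto\mu_u$ is $\mathcal C^\ell$ from $[0,1]$ to $\M_{W_{k-\ell}}$. For $\ell\ge1$,
\[
\mu_u^{(\ell)}=R_u\,g_\ell(u),\qquad\text{where}\quad g_\ell(u)=\sum_{i=1}^\ell\binom\ell iT_u^{(i)}\mu_u^{(\ell-i)} .
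\]
\end{prop}

The assumptions of Theorem 1 in \citet{Tr} imply {\bf C1--C2} with $W_j=V_j$, the series then converging geometrically.

\paragraph{Proof of Proposition \ref{scale}}
Between the spaces indicated in {\bf C1--C2}, the operators $R_u$ and $T_u^{(\ell)}$ are strongly continuous in $u$. They are uniformly bounded, by the Banach--Steinhaus theorem.

By {\bf C1} and density, $\|T_u^n\xi\|_1\to0$ for every finite measure $\xi$ of zero mass. So $I-T_u$ is injective on such measures. For any $x$,
\[
\mu_u=\lim_nT_u^n\delta_x=\delta_x+R_u(T_u\delta_x-\delta_x)
\]
is then the unique invariant probability, and it is continuous into $\M_{W_k}$.

Suppose that the result holds up to order $\ell<k$, and put $g_0=0$. Then
\[
(I-T_v)\bigl(\mu_v^{(\ell)}-\mu_u^{(\ell)}\bigr)=(T_v-T_u)\mu_u^{(\ell)}+g_\ell(v)-g_\ell(u).
\]
Divide by $v-u$ and let $v\to u$. By {\bf C2} and the induction hypothesis, the right-hand side converges in $\M_{V_{k-\ell-1}}$ to $g_{\ell+1}(u)$, and $g_{\ell+1}$ is continuous into this space. By injectivity, $\mu_v^{(\ell)}-\mu_u^{(\ell)}$ is the image of the right-hand side under $R_v$. Hence $\mu^{(\ell)}$ is differentiable into $\M_{W_{k-\ell-1}}$, with continuous derivative $R_ug_{\ell+1}(u)$. $\square$

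\end{document}
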